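# MINKOWSKI TYPE TRACE INEQUALITIES BEYOND THE POWER FUNCTIONS AND BEYOND $p=2$

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Carlen–Lieb trace function $\mathrm{Tr}\,(\sum_{j=1}^nA_j^p)^{1/p}$ is concave for $0<p\le1$, convex for $1\le p\le2$, and neither for $p>2$. We strengthen both the positive and the negative part of this statement. First, we replace $x^p$ by any function $f$ for which $\pm f''/f'$ is the Stieltjes transform of a finite measure, and determine exactly which of these give a convex or a concave trace function. Second, for $p>2$ we find the best constant in the triangle inequality up to a factor $20$, for every Schatten norm and every number and size of the matrices. For the trace, its largest value is of order $n^{1-2/p}$. Both results yield Minkowski inequalities on a product of three Hilbert spaces.

## I. INTRODUCTION

All Hilbert spaces below are finite dimensional. For an $n$-tuple $\mathbf A=(A_1,\dots,A_n)$ of positive semidefinite $d\times d$ matrices, $p>0$ and $1\le q\le\infty$, put

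$$\Phi_{p,q}(\mathbf A)=\Big\|\Big(\sum_{j=1}^nA_j^p\Big)^{1/p}\Big\|_q,\qquad \Phi_p=\Phi_{p,1},$$

where $\|\cdot\|_q$ is the Schatten norm. Carlen and Lieb [CL1] proved that $\Phi_p$ is concave for $0<p\le1$, convex for $p=2$, and neither for $p>2$. In [CL2] they proved that $\Phi_{p,q}$ is convex for $1\le p\le2$ and all $q\ge1$.

More generally, let $f$ be a strictly increasing continuous function on $(0,\infty)$, and let $\Lambda$ be a unital positive linear map between matrix algebras. For positive definite $A$ define

$$\Upsilon_f(A)=\mathrm{Tr}\,f^{-1}\big(\Lambda(f(A))\big).\tag{1.1}$$

If $f(x)=x^p$, $A=A_1\oplus\dots\oplus A_n$, and $\Lambda$ averages the diagonal blocks, this is $n^{-1/p}\Phi_p(\mathbf A)$.

**Theorem 1** *Let $\mu\ne0$ be a finite positive measure on $[0,\infty)$ with total mass $|\mu|$, and let $\kappa=\pm1$. Suppose that $f'>0$ and*

$$\frac{f''(x)}{f'(x)}=\kappa\int\frac{d\mu(t)}{x+t},\qquad x>0.\tag{1.2}$$

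*Put $p=1+\kappa|\mu|$. For every unital positive $\Lambda$, the function $\Upsilon_f$ is concave if $-1\le p<1$ and convex if $1<p\le2$. If $p<-1$ or $p>2$, it is in general neither, even when $\Lambda$ is the average of two blocks.*

The powers and the logarithm correspond to a point mass at $0$, and this case is known. Besides [CL1, CL2], see Lieb [L], Epstein [E], and, for negative powers, Bekjan [B]. Hiai [H1, H2] allowed norms, more general outer functions, and positive maps, assuming complete positivity in the convex range. Zhang [Zha] settled the two-variable problem for powers. Recently Zhou [Zho] removed the assumption of complete positivity and obtained unitary orbit inequalities. In these works the inner function is a power or the logarithm, and we know of no earlier case of Theorem 1 in which $\mu$ is not a point mass.

For example, $\kappa=-1$ and $\mu=\delta_0+\delta_1$ give $f(x)=\log\frac{x}{1+x}$, and hence the concavity of the Bose–Einstein particle number

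$$A\mapsto \mathrm{Tr}\,\Big(e^{\Lambda(\log(I+A^{-1}))}-I\Big)^{-1}.$$

For numbers, the convexity or concavity of the mean generated by $f$ is governed by the concavity of $f'/|f''|$; see [HLP, §3.16] and [PP]. Condition (1.2) asks that $f'/|f''|$ be *operator* concave, with slope $1/|\mu|$ at infinity. A Stieltjes condition on the second derivative itself is known to make trace Bregman divergences jointly convex [HZ, PV].

The two thresholds have a geometric meaning. When $\mu$ has finite support, $f$ is a Schwarz–Christoffel map of the upper half plane. Its image is convex in the concave range of Theorem 1, and is the complement of a convex set in the convex range.

We turn to $p>2$. Since $\Phi_{p,q}$ is homogeneous, its convexity is the same as the triangle inequality. Let $K_{p,q}(m,n,d)$ be the least $K$ such that

$$\Phi_{p,q}\Big(\sum_{i=1}^m\mathbf A^i\Big)\le K\sum_{i=1}^m\Phi_{p,q}(\mathbf A^i)\tag{1.3}$$

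for all $n$-tuples $\mathbf A^1,\dots,\mathbf A^m$ of positive semidefinite $d\times d$ matrices. For $p>2$ and $q\neq p$, it is shown in [CL2] that $K=1$ does not suffice. The next theorem gives the size of $K$.

**Theorem 2** *Let $2\le p<\infty$, $1\le q\le\infty$ and $m,n,d\ge2$. Put $s=1/q-1/p$, $\nu=\min(n,d)$ and*

$$K_0=\nu^{(1-2/p)|s|}\,\min(m,\nu)^{(2s-1)_+/p}.$$

*Then*

$$\tfrac1{20}K_0\le K_{p,q}(m,n,d)\le K_0 .$$

For $p=2$ or $q=p$ we have $K_0=1$, so the upper bound includes the known convexity. There is a transition at $s=1/2$, and only beyond it does the number of summands matter. For the trace, the constant is of order $\nu^{(1-2/p)(1-1/p)}$ with two summands, and of order $\nu^{1-2/p}$ with $\nu$ or more.

As in [CL1], these results lead to inequalities for partial traces. We write $\mathrm{Tr}_k$ for the trace over $\mathcal H_k$, and $\tau_k=\mathrm{Tr}_k/\dim\mathcal H_k$.

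**Theorem 3** *Let $A$ be positive definite on $\mathcal H_1\otimes\mathcal H_2\otimes\mathcal H_3$.*

*(a) If $f$ is as in Theorem 1 with $1<p\le2$, then*

$$\mathrm{Tr}_3\,f^{-1}\big(\tau_2f(\tau_1A)\big)\le\tau_1\mathrm{Tr}_3\,f^{-1}\big(\tau_2f(A)\big).$$

*The opposite inequality holds if $-1\le p<1$.*

*(b) Let $p\ge2$, $\dim\mathcal H_1=m\ge2$ and $\dim\mathcal H_2=n\ge2$. The least $C$ such that*

$$\mathrm{Tr}_3\big(\mathrm{Tr}_2(\mathrm{Tr}_1A)^p\big)^{1/p}\le C\,\mathrm{Tr}_{1,3}\big(\mathrm{Tr}_2A^p\big)^{1/p}\tag{1.4}$$

*for all $\mathcal H_3$ and all $A$ equals $\sup_dK_{p,1}(m^2,n^2,d)$. Hence $C_0/20\le C\le C_0$, where*

$$C_0=n^{2(1-2/p)(1-1/p)}\min(m,n)^{2(1-2/p)/p}\le n^{2-4/p}.$$

For a density matrix $A$, let $H_p(2|3)=\frac p{1-p}\log\mathrm{Tr}_3(\mathrm{Tr}_2(\mathrm{Tr}_1A)^p)^{1/p}$ be the optimized Petz conditional entropy, and define $H_p(2|13)$ likewise. Part (b) says that for $p\ge2$

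$$H_p(2|13)\le H_p(2|3)+\frac{2(p-2)}{p-1}\log n,$$

and that the coefficient of $\log n$ cannot be lowered. This is a form of strong subadditivity beyond the range in which it holds without a correction. For that range, see [GBT].

Sections II and III contain the proofs of Theorems 2 and 1, and are independent of each other. Section IV extends Theorem 1 to eigenvalues and proves Theorem 3. Section V gives an exact criterion for general $f$ and states what we have not settled.

## II. Proof of Theorem 2

We use Hölder's inequality for the Schatten (quasi-)norms, which holds for all exponents in $(0,\infty]$. We also use the Araki–Lieb–Thirring inequality [A] in the form

$$\|XY\|_p^p\le\mathrm{Tr}\,X^pY^p,\qquad X,Y\ge0,\quad p\ge2.\tag{2.1}$$

Finally, for $X_1,\dots,X_n\ge0$ of size $d$ and $\nu=\min(n,d)$,

$$\sum\|X_j\|_t\le\Big\|\sum X_j\Big\|_t\le\nu^{1/t-1}\sum\|X_j\|_t\qquad(0<t\le1),\tag{2.2}$$

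$$\Big\|\sum X_j\Big\|_t\le\sum\|X_j\|_t\le\nu^{1-1/t}\Big\|\sum X_j\Big\|_t\qquad(1\le t\le\infty).\tag{2.3}$$

The inequalities on the left are Minkowski's. Those on the right, with $d$ in place of $\nu$, follow by comparing both sides with $\mathrm{Tr}\sum X_j$. With $n$ in place of $\nu$, they follow from Hölder's inequality for sums and McCarthy's inequality [M], which says that $\mathrm{Tr}(\sum X_j)^t\le\sum\mathrm{Tr}X_j^t$ for $t\le1$, with the reverse for $t\ge1$.

Write $S_j=\sum_iA^i_j$, $\mathbf S=(S_1,\dots,S_n)$, $\phi_i=\Phi_{p,q}(\mathbf A^i)$ and $\phi=\sum_i\phi_i$. For the upper bound we may assume, by continuity, that all $A^i_j$ are invertible.

**The upper bound for $q\le p$.** We factor each tuple in the manner of the vector-valued norms of Pisier [P] and their one-sided versions [JP]. King and Koldan [KK] used the Lieb–Thirring inequality to compare the Carlen–Lieb functional with Pisier's norm for $p\le2$.

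Fix $\sigma\in[0,s]$ such that $u$, defined by $1/u=1/q-\sigma$, satisfies $u\ge2$. Put

$$M_i=\Big(\sum_j(A^i_j)^p\Big)^{1/p},\qquad\rho_i=(M_i/\phi_i)^q,\qquad T_i=\phi_i^{1/2}\rho_i^\sigma,\qquad Y^i_j=A^i_jT_i^{-1}.$$

Then $\mathrm{Tr}\rho_i=1$, and so $\|T_i\|_{1/\sigma}^2=\phi_i$. Since $1/u=1/p+(s-\sigma)$, Hölder's inequality and (2.1) give

$$\sum_j\|A^i_j\rho_i^{-\sigma}\|_u^p\le\sum_j\|A^i_j\rho_i^{-s}\|_p^p\le\mathrm{Tr}\,M_i^p\rho_i^{-ps}=\phi_i^p .$$

That is, $(\sum_j\|Y^i_j\|_u^p)^{2/p}\le\phi_i$.

Now let $T=(\sum_iT_i^2)^{1/2}$ and $Z_j=S_jT^{-1}=\sum_iY^i_j\,T_iT^{-1}$. The block column with entries $T_iT^{-1}$ is an isometry, so $Z_jZ_j^*\le\sum_iY^i_j(Y^i_j)^*$. As $u\ge2$, this gives $\|Z_j\|_u^2\le\sum_i\|Y^i_j\|_u^2$. By Minkowski's inequality in $\ell^{p/2}$, and by (2.2) and (2.3) applied to the $m$ matrices $T_i^2$,

$$\Big(\sum_j\|Z_j\|_u^p\Big)^{2/p}\le\phi,\qquad\|T\|_{1/\sigma}^2\le m^{(2\sigma-1)_+}\phi.\tag{2.4}$$

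The left half of (2.2) gives $\sum_j\|A^i_j\|_q^p\le\phi_i^p$, and therefore

$$\Big(\sum_j\|S_j\|_q^p\Big)^{1/p}\le\phi.\tag{2.5}$$

Since $S_j=Z_jT=TZ_j^*$,

$$\sum_jS_j^p=T\Big(\sum_jZ_j^*S_j^{p-2}Z_j\Big)T.$$

Define $t$ by $1/t=p/q-2\sigma=2/u+(p-2)/q$, and note that $1/t\ge1+(p-2)s\ge1$. Hölder's inequality and (2.2), followed by (2.4) and (2.5), yield

$$\Phi_{p,q}(\mathbf S)^p\le\|T\|_{1/\sigma}^2\;\nu^{1/t-1}\sum_j\|Z_j\|_u^2\|S_j\|_q^{p-2}\le m^{(2\sigma-1)_+}\,\nu^{ps-2\sigma}\,\phi^p.$$

The choice $\sigma=s$ is always allowed, and gives the constant $\nu^{(p-2)s}m^{(2s-1)_+}$. If $s>1/2$, the choice $\sigma=1/2$ is also allowed, because $q\ge1$. It gives $\nu^{(p-2)s}\nu^{2s-1}$. The smaller of the available constants is $K_0^p$.

**The upper bound for $q>p$.** Put $r=-s>0$. By duality there is a density matrix $\rho$ with $\Phi_{p,q}(\mathbf S)^p=\sum_j\mathrm{Tr}\,S_j^p\rho^{pr}$. Since $(p-2)r+2/p+(p-2)/q=1$, Hölder's inequality gives

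$$\mathrm{Tr}\,S_j^p\rho^{pr}=\mathrm{Tr}\,\rho^{(p-2)r}(\rho^rS_j)S_j^{p-2}(S_j\rho^r)\le\|S_j\rho^r\|_p^2\,\|S_j\|_q^{p-2}.$$

By (2.1) and duality, $\sum_j\|A^i_j\rho^r\|_p^p\le\phi_i^p$. By (2.3) with $t=q/p$, we have $\sum_j\|A^i_j\|_q^p\le\nu^{pr}\phi_i^p$. Thus

$$\Big(\sum_j\|S_j\rho^r\|_p^p\Big)^{1/p}\le\phi,\qquad\Big(\sum_j\|S_j\|_q^p\Big)^{1/p}\le\nu^r\phi .$$

Hölder's inequality in $j$ now gives $\Phi_{p,q}(\mathbf S)^p\le\nu^{(p-2)r}\phi^p=K_0^p\phi^p$.

**The lower bound.** The examples rest on the following observation. Suppose that $S\ge0$ leaves a plane invariant and acts there by

$$\begin{pmatrix}a&\delta\\ \delta&b\end{pmatrix},\qquad a\ge1,\quad 0<a-b\le2,\quad 0<\delta\le1 .$$

The larger eigenvalue is at least $1$. Its eigenvector $v=(\cos\gamma,\sin\gamma)$ satisfies $\tan2\gamma=2\delta/(a-b)\ge\delta$. Hence

$$S^p\ge vv^*,\qquad\sin^2\gamma\ge\tfrac14\sin^22\gamma\ge\delta^2/8.\tag{2.6}$$

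Let $1\le N\le\min(n,d-1)$, and let $e_0,\dots,e_N$ be orthonormal. Only the first $N$ entries of each tuple will be nonzero.

First let $q\le p$. Suppose that $N=k\ell$ with $k\le m-1$. Divide $\{1,\dots,N\}$ into $\ell$ blocks of $k$ consecutive integers, and let $c(j)$ be the block containing $j$. With $\omega$ a primitive $k$th root of unity, define the unit vectors

$$w^i_j=k^{-1/2}\sum_{j'\in c(j)}\omega^{i(j'-j)}e_{j'},\qquad 1\le i\le k .$$

They satisfy

$$\sum_iw^i_j=\sqrt k\,e_j,\qquad\sum_iw^i_j(w^i_j)^*=E_j,\qquad\sum_jw^i_j(w^i_j)^*=k\Pi_i,$$

where $E_j$ is the projection onto the span of $\{e_{j'}:j'\in c(j)\}$, and $\Pi_i$ is a projection of rank $\ell$. Put $\eta=\ell^{-s}$ and take the $k+1$ tuples

$$A^0_j=e_0e_0^*,\qquad A^i_j=\frac\eta k\,(e_0+w^i_j)(e_0+w^i_j)^*\quad(1\le i\le k).$$

Then $\phi_0=N^{1/p}$. For $i\ge1$ we have $(A^i_j)^p\le(2\eta/k)^p\big(e_0e_0^*+w^i_j(w^i_j)^*\big)$, so

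$$\phi_i\le\frac{2\eta}k\big(N^{1/p}+k^{1/p}\ell^{1/q}\big)\le\frac4kN^{1/p}.$$

Thus $\phi\le5N^{1/p}$. On the other hand, with $\delta=\eta/\sqrt k$,

$$S_j=(1+\eta)e_0e_0^*+\delta(e_0e_j^*+e_je_0^*)+\frac\eta kE_j .$$

This leaves the span of $e_0,e_j$ invariant. By (2.6), $\sum_jS_j^p\ge\sum_jv_jv_j^*$, where $v_j=\cos\gamma\,e_0+\sin\gamma\,e_j$. The Gram matrix of the $v_j$ is at least $\sin^2\gamma$ times the identity, so $\sum_jS_j^p$ has $N$ eigenvalues that are at least $\delta^2/8$. Therefore

$$K_{p,q}(m,n,d)\ge\frac{N^{1/q}(\delta^2/8)^{1/p}}{5N^{1/p}}=\frac{8^{-1/p}}5\,N^{(1-2/p)s}\,k^{(2s-1)/p}.$$

Choose $k=1$ if $s\le1/2$, and $k=\min(m-1,n,d-1)\ge\frac12\min(m,\nu)$ otherwise. Let $N$ be the largest multiple of $k$ not exceeding $\min(n,d-1)$, so that $N\ge\nu/4$. Since $s\le1$ and $8^{1/p}\,4^{1-2/p}\,2^{1/p}=4$, the bound is at least $K_0/20$.

Now let $q>p$. Take $N=\min(n,d-1)\ge\nu/2$, $\eta=N^s\le1$, and the two tuples

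$$A^0_j=e_je_j^*,\qquad A^1_j=\eta(e_0+e_j)(e_0+e_j)^*.$$

As before, $\phi\le N^{1/q}+2\eta(N^{1/p}+N^{1/q})\le5N^{1/q}$. Apply (2.6) in the ordered basis $e_j,e_0$, with $\delta=\eta$. It gives

$$\Phi_{p,q}(\mathbf S)^p\ge\sum_j\langle e_0,S_j^pe_0\rangle\ge N\eta^2/8 .$$

Hence $K_{p,q}(m,n,d)\ge\frac15\,8^{-1/p}N^{(1-2/p)|s|}\ge K_0/20$. $\square$

## III. Proof of Theorem 1

Let $A=\sum_ia_iP_i$ and $B=\sum_jb_jQ_j$ be the spectral decompositions of positive definite matrices in the domain and in the target algebra of $\Lambda$. For a function $G$ on $(0,\infty)^2$ put

$$G[A,B]=\sum_{i,j}G(a_i,b_j)\,\mathrm{Tr}\,\Lambda(P_i)Q_j .$$

The function that matters is

$$D(x,y)=\kappa\Big(\frac{f(x)-f(y)}{f'(y)}-(x-y)\Big)=\kappa\int_y^x\Big(\frac{f'(v)}{f'(y)}-1\Big)dv.\tag{3.1}$$

We begin with a variational formula that extends the one used for powers in [CL2]. Let $g=f^{-1}$, so that $\kappa g$ is concave. Klein's inequality states that

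$$\kappa\,\mathrm{Tr}\,g(Y)\le\kappa\,\mathrm{Tr}\big(g(X)+g'(X)(Y-X)\big),$$

with equality at $X=Y$. Take $Y=\Lambda(f(A))$ and $X=f(B)$. Since $\Lambda$ is unital, the trace on the right is $\mathrm{Tr}\Lambda(A)+\kappa D[A,B]$. Hence

$$\kappa\big(\Upsilon_f(A)-\mathrm{Tr}\Lambda(A)\big)=\min_{B>0}D[A,B].\tag{3.2}$$

Minimizing a jointly convex function over one variable leaves a convex function. So both positive assertions of the theorem follow once we show that $D[A,B]$ is jointly convex for $-1\le p\le2$.

Let $\mathbb C_+$ be the open right half plane. Call a function $h(x,y,z)$ *admissible* if it is holomorphic with $\mathrm{Re}\,h\ge0$ on $\mathbb C_+^3$, is real on $(0,\infty)^3$, and is homogeneous of degree one under multiplication by positive numbers. The following lemma is a two-variable form of Epstein's method [E].

**Lemma** *Let $\Lambda$ be a positive linear map, and let $h$ be admissible. Then $h(\cdot,\cdot,1)[A,B]$ is jointly concave. If moreover $h>0$ on $(0,\infty)^3$, and $G(x,y)=(x-y)^2/h(x,y,1)$, then $G[A,B]$ is jointly convex.*

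**Proof:** Let $F$ be holomorphic on $\mathbb C_+^2$, and let $Z_1,Z_2$ be matrices with positive definite Hermitian parts. Extend our notation by

$$F[Z_1,Z_2]=\frac1{(2\pi i)^2}\oint\!\!\oint F(x,y)\,\mathrm{Tr}\,\Lambda\big((x-Z_1)^{-1}\big)(y-Z_2)^{-1}\,dx\,dy,$$

where the contours surround the spectra in $\mathbb C_+$. We claim that $\mathrm{Re}\,F\ge0$ implies $\mathrm{Re}\,F[Z_1,Z_2]\ge0$.

If both Hermitian parts are at least $b>0$, then $\|Z_k-c\|^2\le c^2-2bc+\|Z_k\|^2$ for $c>0$. So we can choose $c>r>0$ such that $T_k=(Z_k-c)/r$ has norm less than $1$ for $k=1,2$. The Poisson kernels

$$R_k(\alpha)=(I-e^{-i\alpha}T_k)^{-1}(I-T_kT_k^*)(I-e^{i\alpha}T_k^*)^{-1}$$

are positive, and $\frac1{2\pi}\int_0^{2\pi}e^{il\alpha}R_k(\alpha)\,d\alpha=T_k^l$ for $l\ge0$. Expanding $F$ in its Taylor series at $(c,c)$, we obtain

$$F[Z_1,Z_2]=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}F(c+re^{i\alpha},c+re^{i\beta})\,\mathrm{Tr}\,\Lambda(R_1(\alpha))R_2(\beta)\,d\alpha\,d\beta .$$

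The trace is nonnegative, and the claim follows.

Now fix $A,B>0$ and Hermitian $H_1,H_2$. By the claim,

$$\varphi(\zeta)=h(\cdot,\cdot,\zeta)[\zeta A+iH_1,\ \zeta B+iH_2]$$

is holomorphic with nonnegative real part on $\mathbb C_+$. Its Herglotz representation has the form

$$\mathrm{Re}\,\varphi(\xi)=c_0\xi+\int\frac{\xi}{\xi^2+t^2}\,d\varrho(t),\qquad\xi>0,$$

with $\varrho\ge0$. Thus $\mathrm{Re}\,\varphi(\xi)/\xi$ is nonincreasing. By homogeneity $\varphi(\xi)/\xi=\psi(i/\xi)$, where

$$\psi(w)=h(\cdot,\cdot,1)[A+wH_1,\ B+wH_2]$$

is holomorphic near $0$ and real for real $w$. It follows that $\mathrm{Re}\,\psi(iw)\ge\psi(0)$ for small $w>0$. Hence $\psi''(0)\le0$, which is the first assertion.

For the second, let $\varepsilon>0$, $h_\varepsilon=h+\varepsilon(x+y)$ and $\lambda=(x-y)/h_\varepsilon$. Then

$$\frac{x+y}\varepsilon-\frac{(x-y)^2}{h_\varepsilon}=\frac{x+y}\varepsilon-2(\mathrm{Re}\,\lambda)(x-y)+|\lambda|^2h_\varepsilon .$$

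On $\mathbb C_+^3$ the real part of this is at least $(\varepsilon^{-1}-2|\lambda|+\varepsilon|\lambda|^2)\,\mathrm{Re}(x+y)\ge0$. So the left side is admissible, and the first assertion applies to it. The term $x+y$ contributes a linear function of $(A,B)$. Therefore $(x-y)^2/h_\varepsilon(x,y,1)$ gives a jointly convex function, and we let $\varepsilon\to0$. $\square$

It remains to write $D$ as a superposition of such functions $G$. Put $\theta=2$ if $\kappa=-1$, and $\theta=1$ if $\kappa=1$. The condition $-1\le p\le2$ then reads $|\mu|\le\theta$. By (1.2),

$$\frac{f'(v)}{f'(y)}=\exp\Big(\kappa\int\log\frac{v+t}{y+t}\,d\mu(t)\Big).\tag{3.3}$$

The integrand is continuous in $t$ and bounded by $|\log(v/y)|$. Hence weak convergence of $\mu$ implies pointwise convergence of $D$, which preserves the convexity of $D[A,B]$. We may therefore assume that

$$\mu=\sum_{k=1}^N\mu_k\delta_{t_k},\qquad\mu_k>0,\qquad\mu_0:=\theta-|\mu|>0 .$$

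Let $\mathbb E$ denote the average over probability vectors $(w_0,\dots,w_N)$ with respect to the Dirichlet distribution, whose density is proportional to $\prod w_k^{\mu_k-1}$. We use the classical identity [C]

$$\prod_{k=0}^Nc_k^{-\mu_k}=\mathbb E\Big(\sum_{k=0}^Nw_kc_k\Big)^{-\theta},\qquad c_k>0 .$$

(To verify it, write each factor as a Gamma integral and integrate over the sum of the variables.) Take $c_0=1$ and $c_k=(v+t_k)/(y+t_k)$, and define

$$L(y,z)=\Big(\sum_{k=1}^N\frac{w_k}{y+t_kz}\Big)^{-1}.$$

With $L=L(y,1)$, formula (3.3) becomes

$$\Big(\frac{f'(v)}{f'(y)}\Big)^{-\kappa}=\mathbb E\Big(\frac L{L+v-y}\Big)^\theta.\tag{3.4}$$

We need one elementary fact. If some complex numbers all have real part at least $b>0$, then so does their harmonic mean, formed with nonnegative weights of total mass in $(0,1]$. Indeed, their reciprocals lie in the disc with diameter $[0,1/b]$, which is convex and contains $0$. In particular,

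$$\mathrm{Re}\,L(y,z)\ge\mathrm{Re}\,y\qquad\text{on }\mathbb C_+^2.\tag{3.5}$$

Suppose that $\kappa=-1$. Inserting (3.4) into (3.1) and integrating gives

$$D(x,y)=\mathbb E\,\frac{(x-y)^2}{L(y,1)+x-y}.$$

By (3.5), the function $L(y,z)+x-y$ has real part at least $\mathrm{Re}\,x$. It is therefore admissible and positive on $(0,\infty)^3$, and the Lemma shows that $D[A,B]$ is jointly convex.

Suppose that $\kappa=1$, and define

$$J(v,y,z)=\Big(\mathbb E\,\frac1{L(y,z)+v-y}\Big)^{-1}.$$

By (3.5) and the same elementary fact, $J$ is holomorphic on $\mathbb C_+^3$ and $\mathrm{Re}\,J\ge\mathrm{Re}\,v$. Now (3.4) reads $f'(y)/f'(v)=1-(v-y)/J(v,y,1)$, or

$$\frac{f'(v)}{f'(y)}-1=\frac{v-y}{J(v,y,1)-v+y}.$$

Substituting $v=ux+(1-u)y$ in (3.1), we find

$$D(x,y)=\int_0^1\frac{(x-y)^2}{h_u(x,y,1)}\,u\,du,\qquad h_u(x,y,z)=J(v,y,z)-v+y .$$

Since $\mathrm{Re}\,h_u\ge\mathrm{Re}\,y$, each $h_u$ is admissible and positive on $(0,\infty)^3$. The Lemma again shows that $D[A,B]$ is jointly convex.

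Finally, let $p>2$ or $p<-1$, and suppose that $\mathrm{Tr}\,f^{-1}\big(\frac12f(A_1)+\frac12f(A_2)\big)$ is jointly convex, or jointly concave, in every dimension. For each $\lambda>0$ the same is then true with $f$ replaced by

$$f_\lambda(x)=\frac{f(\lambda x)-f(\lambda)}{\lambda f'(\lambda)}.$$

By (3.3), $f_\lambda(x)\to(x^p-1)/p$ locally uniformly as $\lambda\to\infty$. So $\mathrm{Tr}(A_1^p+A_2^p)^{1/p}$ has the same property. For $p>2$ this contradicts [CL1, Theorem 1].

For $p<-1$, convexity already fails for numbers. To rule out concavity we use the expansion from [CL1], now with $t\to\infty$:

$$\mathrm{Tr}\big((tA)^p+B^p\big)^{1/p}=\mathrm{Tr}B+\frac{t^p}p\,\mathrm{Tr}\,B^{1-p}A^p+O(t^{2p}).$$

Concavity would make $A\mapsto\mathrm{Tr}\,B^{1-p}A^p$ convex for every $B>0$. Then $x^p$ would be operator convex, which is false for $p<-1$. $\square$

## IV. Eigenvalues, and Proof of Theorem 3

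Because $\Lambda$ is arbitrary in Theorem 1, the compression argument that Hiai [H1] used for powers applies without change.

**Theorem 4** *Let $f$, $p$ and $\Lambda$ be as in Theorem 1, and put $M(A)=f^{-1}(\Lambda(f(A)))$. If $1<p\le2$, the sum of the $k$ largest eigenvalues of $M(A)$ is convex in $A$ for each $k$, and so is every unitarily invariant norm of $M(A)$. If $-1\le p<1$, the sum of the $k$ smallest eigenvalues is concave.*

**Proof:** By Cauchy interlacing, these two sums are the maximum and the minimum of $\mathrm{Tr}\,f^{-1}(V^*\Lambda(f(A))V)$ over isometries $V$ with domain $\mathbb C^k$. Each map $V^*\Lambda(\cdot)V$ is unital and positive, so Theorem 1 applies. The statement about norms follows from Ky Fan's dominance theorem. $\square$

**Proof of Theorem 3** As in [CL1], we use Uhlmann's device [U] of writing a partial trace as an average. Let $U_1,\dots,U_{m^2}$ be the discrete Weyl unitaries on $\mathcal H_1$, where $m=\dim\mathcal H_1$. Then

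$$m^{-2}\sum_iU_iAU_i^*=I\otimes\tau_1A.\tag{4.1}$$

For (a), take $\Lambda=\tau_2$ in Theorem 1. The function $\Upsilon_f$ is invariant under conjugation by each $U_i$. So in the convex case (4.1) gives $\Upsilon_f(I\otimes\tau_1A)\le\Upsilon_f(A)$, and in the concave case it gives the opposite inequality. Dividing by $m$ yields (a).

For (b), let $K=\sup_dK_{p,1}(m^2,n^2,d)$ and $\Psi(A)=\mathrm{Tr}_{1,3}(\mathrm{Tr}_2A^p)^{1/p}$. If $W_1,\dots,W_{n^2}$ are the Weyl unitaries on $\mathcal H_2$, then

$$\Phi_p\big(W_1AW_1^*,\dots,W_{n^2}AW_{n^2}^*\big)=n^{1+1/p}\,\Psi(A).$$

Hence $\Psi$ satisfies the triangle inequality for $m^2$ summands with the constant $K$. Applied to (4.1), this gives $\Psi(I\otimes\tau_1A)\le K\Psi(A)$, which is (1.4) with $C=K$.

Conversely, let $\mathbf A^1,\dots,\mathbf A^{m^2}$ be $n^2$-tuples of positive definite $d\times d$ matrices. Take $\mathcal H_3=\mathcal H_1'\otimes\mathcal H_2'\otimes\mathbb C^d$, where $\mathcal H_k'$ is a copy of $\mathcal H_k$. Let $E_i$ and $F_j$ be the rank one projections onto orthonormal bases of maximally entangled vectors in $\mathcal H_1\otimes\mathcal H_1'$ and in $\mathcal H_2\otimes\mathcal H_2'$. Put

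$$A=\sum_{i,j}E_i\otimes F_j\otimes A^i_j .$$

Since $\mathrm{Tr}_1E_i=I/m$ and $\mathrm{Tr}_2F_j=I/n$, the two traces in (1.4) are

$$n^{1-1/p}\,\Phi_p\Big(\sum_i\mathbf A^i\Big)\qquad\text{and}\qquad n^{1-1/p}\sum_i\Phi_p(\mathbf A^i).$$

Therefore $C\ge K$. The bounds on $C$ now follow from Theorem 2. $\square$

## V. A Criterion for General $f$

Nothing was lost in passing from $\Upsilon_f$ to $D$. Let $f$ be any continuously differentiable function with $f'>0$ and $\kappa f$ convex, and define $D$ by (3.1). Then *$\kappa\Upsilon_f$ is convex for every unital positive $\Lambda$ if and only if $D[A,B]$ is jointly convex for every positive $\Lambda$.*

Sufficiency follows from (3.2). For necessity, given a positive $\Lambda$ and a small $\varepsilon>0$, put $C_\varepsilon=(I-\varepsilon\Lambda(I))^{1/2}$. Consider the unital positive map that sends a block matrix with diagonal blocks $X,Y$ to $\varepsilon\Lambda(X)+C_\varepsilon YC_\varepsilon$. For this map,

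$$\Upsilon_f(A\oplus B)=\mathrm{Tr}B+\varepsilon\Big(\mathrm{Tr}\Lambda(A)-\mathrm{Tr}\Lambda(I)B+\kappa D[A,B]\Big)+o(\varepsilon),$$

where $D[A,B]$ is formed with $\Lambda$. Discarding the linear terms and letting $\varepsilon\to0$ shows that $D[A,B]$ is jointly convex.

Two questions remain. Theorem 1 decides this criterion for all $f$ of the form (1.2), but we have no one-variable description of all $f$ that satisfy it, and we do not claim that (1.2) is necessary. Theorem 2 determines $K_{p,q}(m,n,d)$ up to an absolute factor, but for $p>2$ and $q\ne p$ we do not know its exact value.
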